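\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{main}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Conjugacy separability of virtual 3-manifold groups]{A proof that all virtual 3-manifold groups are simultaneously conjugacy separable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a group which contains the fundamental group of a compact 3-manifold with finite index is conjugacy separable. In particular, this holds for the groups of non-orientable 3-manifolds. More strongly, finite quotients decide whether two finite tuples are simultaneously conjugate. The same is true of every extension of such a group with virtually polycyclic kernel and virtually soluble outer action.
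\end{abstract}

\maketitle

\section{Introduction}

Separability properties measure how much of a group can be seen in its finite quotients, and so how much of a manifold can be seen in its finite covers.

A group is {\em conjugacy separable} if any two non-conjugate elements have non-conjugate images in some finite quotient. We call it {\em simultaneously conjugacy separable} if the same holds for $k$-tuples, for every $k$. Here $(x_1,\dots,x_k)$ and $(y_1,\dots,y_k)$ are conjugate if a single element conjugates each $x_i$ to $y_i$. For a finitely presented group these properties solve the conjugacy problem and the simultaneous conjugacy problem, respectively.

Martino \cite{Ma} proved that Seifert 3-manifold groups and virtual surface groups are conjugacy separable. Wilton and Zalesskii \cite{WZ} then treated orientable graph manifolds. Using the work of Agol and Wise, Hamilton, Wilton and Zalesskii \cite{HWZ} obtained the result for all compact {\em orientable} 3-manifolds. Conjugacy separability can be lost in a finite extension \cite{Go}, so their theorem does not formally cover non-orientable manifolds or orbifolds. (The conjugacy problem for non-orientable 3-manifolds was solved separately by Pr\'eaux \cite{Pr}.)

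By a {\em virtual 3-manifold group} we mean a group with a finite index subgroup isomorphic to the fundamental group of a compact 3-manifold.

\begin{main}
Every virtual 3-manifold group is simultaneously conjugacy separable. More generally, let
$$1\to P\to E\to G\to 1$$
be exact, where $G$ is a virtual 3-manifold group, $P$ is virtually polycyclic, and the image of $G$ in $\mathrm{Out}(P)$ is virtually soluble. Then $E$ is simultaneously conjugacy separable.
\end{main}

The first statement applies to every compact 3-manifold, orientable or not, and to every compact 3-orbifold finitely covered by a manifold. By the rigidity theorem of Ha\"issinsky and Lecuire \cite{HL}, it also applies to every finitely generated group quasi-isometric to the group of a compact 3-manifold. Martino's theorems are contained in the case where $k=1$, $P$ is cyclic and $G$ is a virtual surface group. The condition on the outer action cannot be omitted. Indeed, free groups are 3-manifold groups, and there are groups $\Z^4\rtimes F_n$ with unsolvable conjugacy problem \cite{BMV}.

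We use the theorem of \cite{HWZ} as an input. The closest earlier work on passing to finite extensions is as follows. Chagas and Zalesskii \cite{CZ} gave a criterion in terms of centralisers, which is suited to elements of infinite order. Minasyan and Zalesskii \cite{MZ} handled elements of prime order by cohomology, and deduced that virtually compact special hyperbolic groups are conjugacy separable. Boggi and Zalesskii \cite{BZ} extended this method to finite $p$-subgroups of good groups and, under further hypotheses, to finite soluble subgroups, with applications to virtually compact special toral relatively hyperbolic groups. These ideas suffice for single elements of virtual Kleinian groups, and we claim no novelty for that step (Proposition~\ref{single}).

In general a 3-manifold group is neither virtually special nor toral relatively hyperbolic, and a tuple in a finite extension can generate any finite group. Our main new tool is a combination theorem for tuples (Propositions~\ref{finite} and~\ref{comb}). We apply it to the characteristic splitting along annuli and tori, and then to a splitting over finite groups. At no point do we need to realise a finite extension by a group action on a manifold.

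\section{Background}

\subsection{Pro-finite topology}

We write $x^g=g^{-1}xg$, apply this coordinatewise to tuples, and put $x^V=\{x^v: v\in V\}$. The sets $G^k$ carry the pro-finite topology. If $G$ is residually finite, we regard it as a subgroup of its pro-finite completion $\wh G$, and $\ol X$ denotes the closure of $X$ in $\wh G$.

Our inductions require slightly more than the Theorem asserts.

\begin{defn}
A tuple $x\in G^k$ is {\em distinguished} in $G$ if $x^V$ is closed in $G^k$ for every finite index subgroup $V$ of $G$. The group $G$ has {\em property (S)} if all finite tuples are distinguished.
\end{defn}

Property (S) implies residual finiteness and simultaneous conjugacy separability. It is enough to test normal subgroups $V$ lying in a prescribed finite index subgroup, since the orbit of a larger group is a finite union of sets $(x^V)^g$. If $x$ is a single element and $V$ is normal, then $x^V$ is the conjugacy class of $x$ in $\langle x\rangle V$. Hence:
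\begin{equation}\label{one}
\parbox{0.85\textwidth}{an element $x$ is distinguished if its conjugacy class in $\langle x\rangle V$ is closed for all sufficiently small normal $V$ of finite index.}
\end{equation}

Given $A\le G$, we say that $\gamma\in\wh G$ is {\em admissible} for $A$ if $A^\gamma\le G$. The next lemma is the version for tuples of Minasyan's centraliser criterion \cite{Mi}.

\begin{lem}\label{crit}
Let $G$ be residually finite, and let the tuple $x$ generate the subgroup $A$. The following are equivalent.
\begin{enumerate}
\item[(a)] $x$ is distinguished.
\item[(b)] Every $\gamma$ admissible for $A$ lies in $\ol{C_G(A)}\,G$.
\item[(c)] For each $V$ of finite index, every $\gamma\in\ol V$ admissible for $A$ lies in $\ol{C_V(A)}\,V$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $C=C_G(A)$. Assume (a) and let $\gamma$ be admissible. Then $x^\gamma=x^g$ for some $g\in G$, so $\delta=\gamma g^{-1}$ centralises $x$. Given a normal subgroup $V$ of finite index, write $\delta=\nu h$ with $\nu\in\ol V$ and $h\in G$. The tuple $x^\nu=x^{h^{-1}}$ lies in $G^k$ and in the closure of $x^V$, so it equals $x^u$ for some $u\in V$. Thus $uh\in C$ and $\delta\in\ol VC$. As $V$ was arbitrary, $\delta\in\ol C$, proving (b).

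Assume (b) and let $\gamma\in\ol V$ be admissible, say $\gamma\in\ol Cg$. The open set $\ol V$ meets $Cg$, so we may take $g\in V$. Then $\gamma g^{-1}\in\ol C\cap\ol V=\ol{C\cap V}$, proving (c).

Finally, by compactness, a tuple in the closure of $x^V$ has the form $x^\gamma$ with $\gamma\in\ol V$. So (c) implies (a).
\end{proof}

Condition (b) depends only on $A$, so we may speak of distinguished finitely generated subgroups.

Call $H\le G$ {\em fully separable} if all its finite index subgroups are closed in $G$. In that case $\ol H\cap G=H$ and $\ol H=\wh H$. If a finite index subgroup of $H$ is fully separable in $G$, then so is $H$. Part (b) below adapts \cite[Proposition 2.1]{CZ}.

\begin{lem}\label{local}
Let $G$ be residually finite, let $H\le G$ be fully separable, and let $A\le H$ be distinguished in $H$.
\begin{enumerate}
\item[(a)] If every element of $\wh G$ admissible for $A$ lies in $\ol HG$, then $A$ is distinguished in $G$.
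\item[(b)] If some $B\le A$ is distinguished in $G$ and $C_G(B)\le H$, then $A$ is distinguished in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma=\eta g$ be admissible, with $\eta\in\ol H$ and $g\in G$. Then $A^\eta\le\ol H\cap G=H$. Since $\ol H=\wh H$, Lemma~\ref{crit} gives $\eta\in\ol{C_H(A)}H$, and (a) follows. In (b), an element admissible for $A$ is admissible for $B$, so it lies in $\ol{C_G(B)}G\subseteq\ol HG$.
\end{proof}

\subsection{3-manifold groups}

We use the geometrisation theorem freely, and refer to \cite{AFW} for the following facts. A virtual 3-manifold group $G$ is finitely presented, residually finite and of finite virtual cohomological dimension. Its finitely generated subgroups are virtual 3-manifold groups, by Scott's core theorem. Also $G$ is {\em good}: the map $H^*(\wh G,F)\to H^*(G,F)$ is an isomorphism for each finite module $F$. (Goodness is a commensurability invariant \cite[Lemma 3.2]{GJZ}.)

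Every such $G$ has a torsion-free normal subgroup $N$ of finite index which is the group of a compact orientable 3-manifold. We call $N$ a {\em manifold subgroup} of $G$.

\begin{thm}[{\cite[Theorem 1.3]{HWZ}}]\label{hwz}
The fundamental group of a compact orientable 3-manifold is conjugacy separable.
\end{thm}

This applies to every finite index subgroup of $N$, so (\ref{one}) gives the following.

\begin{cor}\label{inN}
Each element of a manifold subgroup of $G$ is distinguished in $G$.
\end{cor}

In this paper a {\em Kleinian group} is a finitely generated, torsion-free, discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$, and a {\em Seifert group} is the fundamental group of a compact Seifert fibred space. We collect what we need about Haken manifolds in one statement.

\begin{thm}\label{char}
Let $M$ be a compact orientable Haken manifold with incompressible, possibly empty, boundary. Suppose that $N=\pi_1(M)$ is not virtually polycyclic. Let $T_0$ be the Bass--Serre tree of the splitting of $M$ along the frontier of its characteristic submanifold.
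\begin{enumerate}
\item[(a)] Edge stabilisers are isomorphic to $\Z$ or $\Z^2$. Each vertex stabiliser is virtually Kleinian or is a Seifert group.
\item[(b)] Each subgroup of $N$ isomorphic to $\Z^2$ fixes a vertex.
\item[(c)] For each $\phi\in\mathrm{Aut}(N)$ there is an automorphism $f$ of $T_0$ with $f(ns)=\phi(n)f(s)$ for all $n\in N$ and $s\in T_0$.
\item[(d)] Abelian subgroups of $N$ are finitely generated and closed in $N$.
\end{enumerate}
\end{thm}

Part (b) is the enclosing property of the characteristic submanifold \cite{JS,Jo}. For (a), the components of that submanifold are Seifert spaces and $I$-bundles, and the other pieces are atoroidal, so Thurston's hyperbolisation theorem applies to them. Part (c) comes from Johannson's theorem \cite[Theorem 24.2]{Jo}: a self homotopy equivalence of $M$ can be deformed so as to restrict to a homotopy equivalence of the characteristic submanifold and to a homeomorphism of the closure of its complement. In (d), finite generation is classical (see \cite{AFW}), and separability is Hamilton's theorem \cite{Ha}.

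\section{Virtual Kleinian Groups}

In this section we establish (S) for groups with a Kleinian subgroup of finite index. This class contains the finite groups, the finitely generated virtually free groups and the virtual surface groups. It is closed under taking finitely generated subgroups, and under taking quotients by finite normal subgroups. We rely on two results.

\begin{thm}[{\cite[Theorem 1.5]{MZ}}]\label{mz}
In a residually finite good group of finite virtual cohomological dimension, the conjugacy class of an element of prime order is closed.
\end{thm}

\begin{thm}[{\cite[Theorem 2.2]{MM}}]\label{mm}
In a Kleinian group, any product of finitely many finitely generated subgroups is closed.
\end{thm}

\begin{lem}\label{kfacts}
Let $G$ be a virtual Kleinian group.
\begin{enumerate}
\item[(a)] If $H,K\le G$ are finitely generated, then $HK$ is closed. In particular, $H$ is fully separable.
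\item[(b)] The centraliser of a finite subset of $G$ is finitely generated.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N$ be a normal Kleinian subgroup of finite index. The set $HK$ is a finite union of sets $h(H\cap N)(K\cap N)k$, so (a) follows from Theorem~\ref{mm}.

Part (b) is clear if $N$ is abelian. Otherwise, $N$ is isomorphic to a geometrically finite group by Thurston's theorem, and so is hyperbolic relative to abelian subgroups of rank at most $2$. By \cite[Theorem 1.2]{Dr}, $G$ is hyperbolic relative to subgroups which embed quasi-isometrically in these. They have at most quadratic growth, so they are virtually abelian. Hence $G$ is biautomatic \cite{Re,AC}. In a biautomatic group the centraliser of a finite set is a rational subgroup, and so is finitely generated \cite{GS}.
\end{proof}

We first treat single elements. The induction on the order follows \cite{MZ}; compare also \cite{BZ}.

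\begin{prop}\label{single}
Every element $x$ of a virtual Kleinian group $G$ is distinguished.
\end{prop}
\begin{proof}
Suppose that $x$ has infinite order. Let $z\ne1$ be a power of $x$ lying in a normal Kleinian subgroup of finite index. Then $z$ is distinguished by Corollary~\ref{inN}, and $H=C_G(z)$ is finitely generated and virtually abelian. Finite index subgroups of $H$ are conjugacy separable \cite{Fo}, so $x$ is distinguished in $H$ by (\ref{one}). Now apply Lemma~\ref{local}(b).

For $x$ of finite order $n$ we use induction on $n$, over all virtual Kleinian groups at once. The case $n=1$ is residual finiteness. If $n$ is prime, apply Theorem~\ref{mz} to the groups $\langle x\rangle V$ in (\ref{one}).

If $n$ is composite, let $z$ be a power of $x$ of prime order and put $H=C_G(z)$. By Lemma~\ref{kfacts}, $H$ is a fully separable virtual Kleinian subgroup. By Lemma~\ref{local}(b) it suffices to show that $x$ is distinguished in $H$. Let $D\le H$ be the pre-image of the centraliser of $x\langle z\rangle$ in $H/\langle z\rangle$. By induction $x\langle z\rangle$ is distinguished in this quotient, so every element of $\wh H$ admissible for $\langle x\rangle$ lies in $\ol DH$. But $x^D\subseteq x\langle z\rangle$ is finite, so $C_H(x)$ has finite index in $D$. Therefore $\ol DH=\ol{C_H(x)}H$, as required.
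\end{proof}

\begin{thm}\label{klein}
Virtual Kleinian groups have property (S).
\end{thm}
\begin{proof}
We use induction on the length of the tuple $x=(x',x_k)$. Let $V$ have finite index, and let $y=x^\gamma\in G^k$ with $\gamma\in\ol V$. Both $x'$ and $x_k$ are distinguished, so Lemma~\ref{crit}(c) gives $g,h\in V$ with
$$\gamma\in\ol{C_V(x')}\,g\ \cap\ \ol{C_V(x_k)}\,h .$$
Thus $gh^{-1}$ lies in the closure of $C_V(x')C_V(x_k)$, and this set is closed by Lemma~\ref{kfacts}. So the cosets $C_V(x')g$ and $C_V(x_k)h$ have a common element. It lies in $V$ and conjugates $x$ to $y$.
\end{proof}

\section{Extensions}

We now show how to lift (S) through a virtually polycyclic normal subgroup. The strategy is the one Martino \cite{Ma} used for the fibre of a Seifert group: factor out finite index subgroups of the kernel, and study the conjugates of an element which lie in its own coset.

The first lemma is a standard consequence of goodness.

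\begin{lem}\label{finker}
Let $1\to F\to E\to G\to1$ be exact, with $F$ finite and $G$ a virtual 3-manifold group. Then $E$ and $G$ have isomorphic subgroups of finite index.
\end{lem}
\begin{proof}
Replacing $E$ by $C_E(F)$, and $G$ by the image of this group, we may assume that $F$ is central. As $G$ is good, the class of the extension in $H^2(G,F)$ is inflated from a finite quotient $G/G_0$. The extension therefore splits over $G_0$.
\end{proof}

We need two facts about a virtually polycyclic group. Every virtually soluble group of its automorphisms is virtually polycyclic (see \cite{Se}), and the product of any two of its subgroups is closed \cite{LW}.

\begin{prop}\label{ext}
Let $P$ be a virtually polycyclic normal subgroup of $E$, such that the image of $E$ in $\mathrm{Out}(P)$ is virtually soluble. If $E/Q$ has (S) for every characteristic subgroup $Q$ of finite index in $P$, then $E$ has (S).
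\end{prop}
\begin{proof}
Let $x\in E^k$, let $V\le E$ have finite index, and let $y$ lie in the closure of $x^V$. For each $Q$ there is $v_Q\in V$ with $x^{v_Q}\equiv y \pmod Q$. After conjugating $y$ by an element of $V$, we may assume that $y\equiv x\pmod P$. Then every $v_Q$ belongs to the subgroup
$$D=\{d\in V: x^d\equiv x \pmod P\}.$$

Put $W=P^k\le E^k$, and define $c:D\to W$ by $c(d)=(x^d)^{-1}x$. Then $c(de)=c(d)^e\,c(e)$. Let $\lambda(d)$ be the automorphism of $P$ induced by $d$, acting on the right, and put $\Lambda=\lambda(D)$. Both $\mathrm{Inn}(P)$ and the image of $\Lambda$ in $\mathrm{Out}(P)$ are virtually soluble. Hence $\Lambda$ is virtually soluble, and so it is virtually polycyclic.

Form the virtually polycyclic group $L=\Lambda\ltimes W$, using the diagonal action. The identity for $c$ says that $\theta(d)=\lambda(d)c(d)$ defines a homomorphism $\theta:D\to L$. Moreover,
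$$c(D)=W\cap\Lambda\,\theta(D).$$
The product $\Lambda\,\theta(D)$ is closed in $L$, so $c(D)$ is closed in $W$.

For every $Q$ we have $y^{-1}x\equiv c(v_Q)\pmod{Q^k}$, and the subgroups $Q^k$ form a base at the identity of $W$. Hence $y^{-1}x=c(d)$ for some $d\in D$. That is, $y=x^d$.
\end{proof}

\begin{cor}\label{seif}
Virtually polycyclic groups and virtual Seifert groups have property (S).
\end{cor}
\begin{proof}
The first statement, which is classical, is the case $P=E$. Let $E$ be a virtual Seifert group which is not virtually polycyclic. It has a normal subgroup $E_0$ of finite index, with infinite cyclic centre $P$, such that $E_0/P$ is a free group or a closed hyperbolic surface group \cite{Sc}. Then $P$ is normal in $E$, and $E/P$ is virtually Kleinian. By Lemma~\ref{finker}, so is $E/Q$ for every $Q$ of finite index in $P$. Now apply Theorem~\ref{klein} and Proposition~\ref{ext}.
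\end{proof}

\section{Actions on Trees}\label{trees}

The aim here is to pass from the vertex groups of a splitting to the whole group. Throughout the section, $G$ is a finitely generated residually finite group acting on a tree $T$ without inversions. We assume that $G\bs T$ is finite, and that the edge stabilisers are finitely generated and fully separable. For $H\le G$ and a vertex or edge $s$, we write $H_s$ for the stabiliser of $s$ in $H$. Basic facts about trees can be found in \cite{Serre}.

We approximate $G$ by graphs of finite groups. This is a standard device; see for instance \cite{Dy,He,DHKT}. The letter $U$ will always denote a normal subgroup of finite index in $G$. Let $U^*$ be the normal subgroup generated by all the vertex stabilisers $U_v$, and put
$$G_U=G/U^*,\qquad T_U=U^*\bs T.$$
We write $\pi_U$ for both quotient maps. Since $U^*$ is generated by elements which fix vertices, $T_U$ is a tree. The group $G_U$ acts on it without inversions and with finite quotient, and the stabiliser of $\pi_U(s)$ is $\pi_U(G_s)\cong G_s/U_s$. So $G_U$ is virtually free, and has (S) by Theorem~\ref{klein}.

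\begin{lem}\label{approx}
\begin{enumerate}
\item[(a)] Each finite subtree of $T$ embeds in $T_U$ for all sufficiently small $U$.
\item[(b)] For all sufficiently small $U$, a given hyperbolic element of $G$ remains hyperbolic on $T_U$, and two given hyperbolic elements with different axes still have different axes.
\item[(c)] Vertex stabilisers are fully separable in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $e$ and $ge$ are distinct edges, then $g\notin UG_e$ for small $U$, because $G_e$ is closed. So, for small $U$, the map $\pi_U$ is injective on the edges of the subtree. A locally injective map between trees is injective.

(b) For any vertex $p$, the translation length of $g$ is
$$\max\{0,\ d(p,g^2p)-d(p,gp)\}.$$
If $g$ is hyperbolic, then $p$ is on its axis exactly when this number equals $d(p,gp)$. So (b) follows from (a).

(c) If $g\notin G_v$, then by (a) there is a $U$ with $\pi_U(g)\notin\pi_U(G_v)$. This finite subgroup is closed in $G_U$, so $G_v$ is closed in $G$.

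Now let $K$ be a normal subgroup of finite index in $G_v$. There are finitely many $G_v$-orbits of edges at $v$, and their stabilisers are fully separable. So we can choose $U$ with $U_e\le K$ for all edges $e$ at $v$. Then $(K\cap U)\cap G_e=U_e$ for these edges. We therefore obtain a graph of finite groups over $G\bs T$ by using $G_v/(K\cap U)$ at the orbit of $v$, and $G_s/U_s$ at every other orbit. Its fundamental group is a residually finite quotient of $G$ in which $G_v/(K\cap U)$ embeds. Hence $K\ge G_v\cap U'$ for some $U'$ of finite index in $G$, and so $K$ is closed.
\end{proof}

We deal with finite subgroups first. The difficulty is that the finite groups $G_e/U_e$ have subgroups which do not lift to $G_e$, and these may create new conjugacies in $G_U$. We overcome this by comparing two levels of approximation.

\begin{prop}\label{finite}
Suppose that the edge stabilisers are virtually abelian and that the vertex stabilisers have (S). Then every finite subgroup $A$ of $G$ is distinguished.
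\end{prop}
\begin{proof}
Let $n=|A|$, and regard $\mathrm{Hom}(A,G)$ as a closed subset of $G^n$. Fix a normal subgroup $V$ of finite index. Let $\alpha_0:A\to G$ be the inclusion, and let $\alpha_1$ lie in the closure of its $V$-conjugacy class. We must show that $\alpha_0$ and $\alpha_1$ are $V$-conjugate. We consider only those $U\le V$ for which every $U_e$ is free abelian. This holds for all small $U$, as edge stabilisers are fully separable.

Let $X$ be the graph whose vertices and edges are the pairs $(s,\alpha)$, where $s$ is a vertex or edge of $T$ and $\alpha\in\mathrm{Hom}(A,G_s)$. Thus $X$ is the disjoint union, over all $\alpha\in\mathrm{Hom}(A,G)$, of the fixed trees of the groups $\alpha(A)$. These trees are non-empty because $A$ is finite. The group $G$ acts by $g(s,\alpha)=(gs,g\alpha g^{-1})$, and the components of $V\bs X$ correspond to the $V$-conjugacy classes in $\mathrm{Hom}(A,G)$. Define $X_U$ in the same way from $G_U$ and $T_U$. For $U'\le U$ there are equivariant graph maps $X\to X_{U'}\to X_U$.

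A finitely generated virtually abelian group has finitely many conjugacy classes of finite subgroups. Since $V\bs T$ is finite, it follows that $V\bs X$ has finitely many edges. For $i=0,1$ choose a vertex $v_i$ fixed by $\alpha_i(A)$, and let $p_i$ be the image of $(v_i,\alpha_i)$ in $V\bs X$. Let $Y$ be the finite set consisting of $p_0$, $p_1$ and the endpoints of all edges of $V\bs X$.

\medskip
{\em Claim 1. For all sufficiently small $U$, the set $Y$ injects into $V\bs X_U$.}

Since $U^*\le V$, two vertices of $Y$ can only be identified if they lie over the same vertex of $V\bs T$. Two distinct such vertices are represented by pairs $(v,\alpha)$ and $(v,\beta)$, where $\alpha$ and $\beta$ are not $V_v$-conjugate. They are identified in $V\bs X_U$ exactly when $\alpha$ and $\beta$ become $V_v$-conjugate modulo $U_v$. Since $G_v$ has (S) and is fully separable, this does not happen for small $U$.

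\medskip
{\em Claim 2. Given $U$, there is $U'\le U$ such that each edge of $X_{U'}$ has the same image in $X_U$ as some edge of $X$.}

Write $U_e$ additively. By full separability, choose $U'\le U$ with $U'_e\le nU_e$ for all edges $e$. An edge of $X_{U'}$ is given by an edge $e$ of $T$ and a homomorphism $A\to G_e/U'_e$. Let
$$\beta_1:A\to G_e/nU_e,\qquad \beta_2:A\to G_e/U_e$$
be its reductions. We must lift $\beta_2$ to a homomorphism $A\to G_e$. The obstruction to lifting $\beta_1$ is a class in $H^2(A,nU_e)$. The obstruction to lifting $\beta_2$ is the image of that class in $H^2(A,U_e)$. As $U_e$ is torsion-free, the inclusion $nU_e\to U_e$ is $n$ times an isomorphism of $A$-modules. Since $n$ annihilates $H^2(A,U_e)$, the second obstruction vanishes. This proves the claim.

\medskip
Take $U$ as in Claim 1, and then $U'$ as in Claim 2. Since $G_{U'}$ has (S), the homomorphisms $\pi_{U'}\alpha_0$ and $\pi_{U'}\alpha_1$ are conjugate by an element of $V$. So the images of $p_0$ and $p_1$ are joined by an edge path in $V\bs X_{U'}$. Project this path to $V\bs X_U$, and use Claim 2 to lift each of its edges to $V\bs X$. The endpoints of the lifted edges lie in $Y$. By Claim 1, the lifted edges therefore fit together into a path from $p_0$ to $p_1$. Hence $\alpha_0$ and $\alpha_1$ are $V$-conjugate.
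\end{proof}

\begin{prop}\label{comb}
Let $G$ be a virtual 3-manifold group, with manifold subgroup $N$, acting on a tree $T$ without inversions and with finite quotient. Suppose that:
\begin{enumerate}
\item[(i)] each $N_e$ is finitely generated, abelian and fully separable in $G$;
\item[(ii)] each vertex stabiliser $G_v$ has (S);
\item[(iii)] if a non-trivial finitely generated abelian subgroup of $N$ fixes a vertex, then so does its normaliser in $G$.
\end{enumerate}
Then $G$ has (S).
\end{prop}
\begin{proof}
By (i), the standing assumptions of this section hold. Let $A\le G$ be finitely generated. By Proposition~\ref{finite} we may assume that $A$ is infinite. Then $B=A\cap N$ is non-trivial, finitely generated, and normal of finite index in $A$. Either $B$ contains a hyperbolic element, or $B$ fixes a vertex, in which case $A$ does too.

\medskip
{\em Case 1: $B$ contains a hyperbolic element $a$.}

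Let $L$ be the stabiliser in $G$ of the axis of $a$, so that $C_G(a)\le L$. The subgroup of $N$ fixing the axis pointwise is finitely generated and abelian, and is normalised by $a$. By (iii) it is trivial. Hence $\langle a\rangle$ has finite index in $L$.

For small $U$, the element $\pi_U(a)$ has infinite order by Lemma~\ref{approx}(b), and it generates a fully separable subgroup of $G_U$. Extending $\pi_U$ to the completions, we deduce for such $U$ that
\begin{equation}\label{integer}
\mu\in\wh\Z \ \text{ and }\ \pi_U(a^\mu)\in G_U\quad\Longrightarrow\quad\mu\in\Z.
\end{equation}
In particular $\langle a\rangle$ is closed in $G$. The same applies to the non-trivial powers of $a$, so $L$ is fully separable. If $A\le L$, then $A$ is distinguished by Corollary~\ref{inN} and Lemma~\ref{local}(b), because the virtually cyclic group $L$ has (S).

Otherwise $A$ contains a conjugate $b$ of $a$ with a different axis. Choose $U$ so that $\pi_U(a)$ and $\pi_U(b)$ are hyperbolic with different axes. Since $G_U$ acts with finite stabilisers, each of these elements generates a finite index subgroup of its centraliser. They have no common non-trivial power, so the centraliser of $\pi_U(A)$ is finite.

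Let $\gamma$ be admissible for $A$. Lemma~\ref{crit}, applied in $G_U$, gives $\pi_U(\gamma)\in G_U$. On the other hand, $a$ is distinguished in $G$, so $\gamma=a^\mu g$ with $\mu\in\wh\Z$ and $g\in G$. By (\ref{integer}), $\mu\in\Z$. Thus $\gamma\in G$, and $A$ is distinguished.

\medskip
{\em Case 2: $A$ fixes a vertex and $B$ is abelian.}

Vertex stabilisers have (S) and are fully separable, so we may use them as the subgroup $H$ in Lemma~\ref{local}(b). Choose $1\ne b\in B$. It is distinguished by Corollary~\ref{inN}. By (iii), $C_G(b)$ lies in a vertex stabiliser, and it contains $B$. So $B$ is distinguished. By (iii) again, the normaliser of $B$ lies in a vertex stabiliser, and it contains both $A$ and $C_G(B)$. So $A$ is distinguished.

\medskip
{\em Case 3: $A$ fixes a vertex $v$ and $B$ is non-abelian.}

Let $x$ be a tuple generating $A$, and let $\gamma$ be admissible for $A$. Given $U$, write $\gamma=\nu h$ with $\nu\in\ol U$ and $h\in G$. Then $x^\nu$ is a tuple in $G$ lying in the closure of $x^U$. As $G_U$ has (S), we get $\pi_U(x^\nu)=\pi_U(x^u)$ for some $u\in U$. The element $g_U=uh$ satisfies
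$$\gamma\in\ol U g_U,\qquad \pi_U(x^\gamma)=\pi_U(x^{g_U}).$$
In particular, $A^\gamma$ fixes a vertex of every $T_U$. By Lemma~\ref{approx}(b) it has no hyperbolic elements. Being finitely generated, it fixes a vertex $w$ of $T$. Hence $A$ fixes both $\pi_U(v)$ and $\pi_U(g_Uw)$.

Let $U\le N$ be small enough that $BU/U$ is non-abelian. Then $B$ fixes no edge of $T_U$, since the stabiliser of $\pi_U(e)$ in $N$ is $N_eU^*$, whose image in $G/U$ is abelian. So $\pi_U(v)=\pi_U(g_Uw)$. It follows that the set $\{g\in G: gw=v\}$ meets $Ug_U$. This set is a coset $G_vg_0$ which does not depend on $U$. Thus $\gamma\in\ol UG_vg_0$ for all small $U$, and so $\gamma\in\ol{G_v}g_0$. By Lemma~\ref{local}(a), $A$ is distinguished.
\end{proof}

\section{Main argument}

It remains to find trees to which Proposition~\ref{comb} applies. For a one-ended group we need a splitting of the manifold subgroup which is invariant under all of its automorphisms. This is why we cut along annuli as well as tori.

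\begin{lem}\label{oneend}
Every one-ended virtual 3-manifold group $G$ has (S).
\end{lem}
\begin{proof}
By Theorem~\ref{klein} and Corollary~\ref{seif}, we may assume that $G$ is not virtually Kleinian, virtually Seifert or virtually polycyclic. Let $N=\pi_1(M)$ be a manifold subgroup. As $N$ is one-ended, we may take $M$ to be irreducible, and hence aspherical, with incompressible boundary. By geometrisation $M$ is Haken.

Let $T_0$ be the tree of Theorem~\ref{char}. By part (a) of that theorem, $N$ fixes no vertex, so it has a unique minimal invariant subtree $T$. This is not a line, since otherwise $N$ would be virtually polycyclic.

We extend the action on $T$ to $G$. For $g\in G$, Theorem~\ref{char}(c) gives an automorphism $f_g$ of $T_0$ such that
$$f_g(ns)=gng^{-1}f_g(s)\qquad(n\in N,\ s\in T_0).$$
It preserves $T$, and we claim that its restriction to $T$ is determined by $g$. Indeed, two choices differ by an automorphism $\sigma$ of $T$ commuting with $N$. The set of points of $T$ which $\sigma$ displaces least is non-empty, convex and $N$-invariant, so it is all of $T$. Since $T$ is not a line, $\sigma=1$. By this uniqueness, $g\mapsto f_g|_T$ is an action of $G$ extending that of $N$. We subdivide the edges to remove inversions.

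We now check the hypotheses of Proposition~\ref{comb}. Condition (i) follows from Theorem~\ref{char}(a) and (d). Each $G_v$ contains $N_v$ with finite index, so it is virtually Kleinian or virtually Seifert. This gives (ii).

For (iii), let $1\neq B\le N$ be a finitely generated abelian group fixing a vertex, and let $R$ be its normaliser in $N$. Suppose that $R$ contains a hyperbolic element $a$, so that $\langle B,a\rangle\cong B\rtimes\Z$. If $B\cong\Z$, then $\langle B,a^2\rangle\cong\Z^2$ fixes no vertex, contrary to Theorem~\ref{char}(b). If $B$ has rank $r\ge2$, then $H_{r+1}(B\rtimes\Z,\Z/2)\neq0$. The corresponding cover of the aspherical manifold $M$ must then be a closed 3-manifold. So $B\rtimes\Z$ has finite index in $N$, which we have excluded.

Hence every element of $R$ is elliptic. Such a group either fixes a vertex, or is the ascending union of the groups $R_e$ along a ray. In the second case $R$ is abelian, hence finitely generated by Theorem~\ref{char}(d), and again it fixes a vertex. The normaliser of $B$ in $G$ contains $R$ with finite index, so it too fixes a vertex. Thus (iii) holds, and $G$ has (S).
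\end{proof}

We can now prove the Theorem of the introduction, in a slightly stronger form.

\begin{thm}\label{all}
Let $1\to P\to E\to G\to1$ be exact, where $G$ is a virtual 3-manifold group, $P$ is virtually polycyclic, and the image of $G$ in $\mathrm{Out}(P)$ is virtually soluble. Then $E$ has property (S).
\end{thm}
\begin{proof}
First let $P=1$, and let $N$ be a manifold subgroup of $G$. Since $G$ is finitely presented, Dunwoody's theorem \cite{Du} gives an action on a tree, without inversions and with finite quotient, whose edge stabilisers are finite and whose vertex stabilisers are finitely generated with at most one end.

The groups $N_e$ are trivial, so condition (i) of Proposition~\ref{comb} holds. The vertex stabilisers are finite groups or one-ended virtual 3-manifold groups, so (ii) holds by Lemma~\ref{oneend}. A non-trivial subgroup of $N$ fixes at most one vertex, which gives (iii). Hence every virtual 3-manifold group has (S).

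In general, let $Q$ be a characteristic subgroup of finite index in $P$. By Lemma~\ref{finker}, $E/Q$ is a virtual 3-manifold group, so it has (S). Proposition~\ref{ext} completes the proof.
\end{proof}

We finish with an application of the statement about extensions. Martino's argument rests on the separability of twisted conjugacy classes in surface groups, for automorphisms having an inner power. For closed Seifert manifolds, and the other closed geometric 3-manifolds, we obtain this for all automorphisms.

\begin{cor}
Let $\Gamma$ be the fundamental group of a closed geometric 3-manifold, and let $\phi\in\mathrm{Aut}(\Gamma)$. Then $E=\Gamma\rtimes_\phi\Z$ has (S), and every twisted conjugacy class
$$[g]_\phi=\{\phi(h)^{-1}gh: h\in\Gamma\}$$
is closed in $\Gamma$.
\end{cor}
\begin{proof}
We find a subgroup $P$ as in Theorem~\ref{all}. If $\Gamma$ is virtually polycyclic, take $P=E$.

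If the manifold is hyperbolic, then $\Gamma$ has trivial centre, and $\mathrm{Out}(\Gamma)$ is finite by Mostow rigidity. So $P=C_E(\Gamma)$ is infinite cyclic, and $E/P$ contains $\Gamma$ with finite index.

In the remaining cases, $\Gamma$ has a characteristic subgroup $\Gamma_0$ of finite index, with infinite cyclic centre $P$, such that $\Gamma_0/P$ is a closed hyperbolic surface group. Then $E/P$ contains $(\Gamma_0/P)\rtimes\Z$ with finite index. By the Dehn--Nielsen theorem, this is the group of a surface bundle over the circle.

So $E$ has (S) in every case. Let $t$ be the stable letter, with $t^{-1}ht=\phi(h)$. Since $E=\langle tg\rangle\Gamma$, the conjugacy class of $tg$ in $E$ is $t[g]_\phi$. Hence $[g]_\phi$ is closed in $E$, and therefore in $\Gamma$.
\end{proof}

\end{document}
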